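\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lin}{span}

\title{Denominators of Rational Barycentric Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
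Rational barycentric coordinates express the points of a convex polytope as convex combinations of its vertices, with rational functions as coefficients. We describe their common denominators for polytopes of any dimension and combinatorial type. We prove a conjecture of Baumbach and Winter on the orders to which a denominator vanishes along the arrangement of facet hyperplanes. We also prove a converse: every polynomial with these vanishing orders whose ratio to the adjoint is bounded below by a positive constant is a denominator. If coordinates may change sign, the vanishing orders alone characterize the denominators. Finally, we show that on a $d$-polytope with $m$ facets every denominator has degree at least $m-2d$, with equality exactly for the adjoints of zonotopes.
\end{abstract}

\tableofcontents

\section{Introduction}

A point of a simplex is a convex combination of the vertices in exactly one way. In other polytopes there are many such combinations, and finite element methods and geometric modeling call for a choice that is given by a simple formula; see the survey \cite{Floater}.

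Let $P\subset\R^d$ be a convex $d$-polytope with $m$ facets and interior $P^\circ$, where $d\ge1$. \emph{Rational barycentric coordinates} on $P$ are quotients of real polynomials $p_v/q$, one for each vertex $v$, such that on $P^\circ$ we have $q\neq0$ and
\begin{equation}\label{eq:gbc}
 p_v/q\ge 0,\qquad \sum_v p_v=q,\qquad \sum_v p_v(x)\,v=q(x)\,x .
\end{equation}
We call $q$ a \emph{denominator} for $P$. This paper asks which polynomials are denominators.

\subsection{Previous studies}

The first such coordinates were found by E.~Wachspress \cite{Wachspress}. J.~Warren extended them to all convex polytopes and studied their minimality \cite{Warren96,Warren03}. Their denominator is the \emph{adjoint} $\adj_P$, which has degree at most $m-d-1$.

The zeros of the adjoint are governed by the facet hyperplanes. A \emph{flat} of $P$ is a non-empty intersection $E$ of facet hyperplanes. It is \emph{facial} if it is the affine hull of a face, and \emph{residual} otherwise. We set $\rho(E)=0$ in the first case and $\rho(E)=1$ in the second. If $E$ lies in $m_E$ facet hyperplanes, its \emph{excess} is $\ex(E):=m_E-\codim E$. We write $\ord_E$ for the order of vanishing along $E$.

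For simple projective arrangements, K.~Kohn and K.~Ranestad showed that the adjoint is the only form of degree $m-d-1$ vanishing on the residual flats \cite{KR}. C.~Br\"user and J.~Weigert proved the corresponding statement for all polytopes, with the vanishing orders $\ex(E)+\rho(E)$ \cite{BrW}. Their proof uses the recursive residue property of canonical forms, introduced by N.~Arkani-Hamed, Y.~Bai and T.~Lam \cite{ABL}. For planar regions with rational boundary curves, the link between this property and vanishing at residual points was established in \cite{polypols}.

Recently, T.~Baumbach and M.~Winter \cite{BaW} studied arbitrary denominators. They showed that a constant denominator exists only for products of simplices, and they found denominators of smaller degree than the adjoint. They proposed that every denominator still satisfies the vanishing conditions of the adjoint.

\begin{conjecture}[{\cite[Section 2]{BaW}}]\label{conj}
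Every denominator $q$ for $P$ satisfies
\begin{equation}\label{eq:orders}
 \ord_E(q)\ \ge\ \ex(E)+\rho(E)\qquad\text{for all flats $E$ of $P$.}
\end{equation}
\end{conjecture}

They proved this for facial flats, and obtained $\ord_E(q)\ge1$ for residual flats. A note in the source file of \cite{BaW} mentions a machine-generated argument for the conjecture, which is not included there.

\subsection{Main results and outline}

In Section~\ref{sec:residues}, we study rational functions with simple poles along the facets whose residues have the same property, recursively. We show that they are generated by one function for each face (Proposition~\ref{prop:generators}) and that they are characterized by vanishing orders (Proposition~\ref{prop:orders}). In contrast to the setting of canonical forms, no condition is imposed at infinity.

In Section~\ref{sec:denominators}, we identify the numerators of these functions with the denominators of coordinates that may change sign (Theorem~\ref{thm:main}). This proves Conjecture~\ref{conj} and shows that \eqref{eq:orders} is the complete list of algebraic constraints.

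In Section~\ref{sec:positivity}, we restore the sign condition. A polynomial $q$ satisfying \eqref{eq:orders} is a denominator as soon as $q/\adj_P$ has a positive lower bound on $P^\circ$ (Theorem~\ref{thm:positive}). For simple polytopes, this determines all denominators without zeros on $P$.

In Section~\ref{sec:degrees}, we bound the degree of a denominator in terms of the parallel faces of $P$ (Theorem~\ref{thm:degree}). In particular, the bound $m-2d$, proved for adjoints in \cite{BFWW}, holds for all denominators.

\section{Residues and Vanishing Orders on Polyhedra}\label{sec:residues}

In Section~\ref{ssec:cones}, we attach a rational function to each face of a polyhedron. In Section~\ref{ssec:recursive}, we characterize the module generated by these functions through residues, and in Section~\ref{ssec:orders} through vanishing orders.

Throughout the section, $Q$ is a convex polyhedron, possibly unbounded, considered inside the Euclidean space $\aff Q$. Faces are non-empty and include $Q$. A face $H$ \emph{covers} a face $G$ if $G$ is a facet of $H$. Flats of $Q$ are defined as for $P$.

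For a facet $F$, let $\ell_F$ be the affine function that vanishes on $F$, is positive on $Q^\circ$, and has a gradient $u_F$ of length one. Put $L_Q:=\prod_F\ell_F$. If $L_Qf$ is a polynomial, the \emph{residue} of $f$ along $F$ is the rational function
\[
 \Res_Ff:=(\ell_Ff)|_{\aff F}.
\]
Such an $f$ is a polynomial if and only if all its residues vanish.

\subsection{The function of a face}\label{ssec:cones}

Let $G$ be a face and $g\in G$. The normal cone $N_G$ is generated by the vectors $u_F$ with $F\supseteq G$. It is pointed of dimension $\codim G$, and its facets are the cones $N_H$ for the faces $H$ covering $G$. For $x\in Q^\circ$, define
\[
 \omega_G(x):=\int_{N_G}e^{-\langle u,\,x-g\rangle}\,du\ >0,
\]
using Lebesgue measure on $\lin N_G$. In particular, $\omega_Q=1$. We write $\omega_G^Q$ when the polyhedron needs to be specified. Any triangulation of $N_G$ without new rays gives
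\begin{equation}\label{eq:triangulation}
 \omega_G=\sum_\sigma\frac{\kappa_\sigma}{\prod_{F\in\sigma}\ell_F}.
\end{equation}
Here a maximal cone $\sigma$ is identified with a set of facets of $Q$, and $\kappa_\sigma$ is the volume of the parallelepiped spanned by their normals. Thus $\omega_G$ is rational, with at most simple poles along the facets containing $G$ and no other poles. It is the canonical function of the tangent cone at $G$; see \cite{ABL}. We collect its elementary properties.

\begin{lemma}\label{lem:omega}
Let $G$ be a face of $Q$.
\begin{enumerate}
\item[\rm(a)] For a facet $F$, we have $\Res_F\omega_G^Q=\omega_G^F$ if $G\subseteq F$, and $\Res_F\omega_G^Q=0$ otherwise.
\item[\rm(b)] Let $\pi_G$ be the orthogonal projection onto $\lin N_G$. For $H$ covering $G$, let $e_H$ be the inner unit normal of $G$ in $H$. Then
\[
 \omega_G(x)\,\pi_G(x-g)=\sum_{H\text{ covers }G}\omega_H(x)\,e_H .
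\]
\item[\rm(c)] For a face $H\supseteq G$, the ratio $\omega_H/\omega_G$ is bounded on bounded subsets of $Q^\circ$. It tends to zero at a point $x_0\in Q$ if some facet contains $G$ and $x_0$ but not $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $G\not\subseteq F$, there is no pole along $F$. Otherwise, only the terms of \eqref{eq:triangulation} with $F\in\sigma$ contribute. The orthogonal projections of these cones along $u_F$ triangulate the projection of $N_G$, which is the normal cone of $G$ in $F$. The restrictions to $\aff F$ of the other $\ell_{F'}$ have the projected normals as gradients, and the volumes $\kappa_\sigma$ are unchanged because $\|u_F\|=1$. So the residue is the integral defining $\omega_G^F$.

(b) Apply the divergence theorem on $N_G$ to $u\mapsto e^{-\langle u,x-g\rangle}$. The inner unit normal of the facet $N_H$ of $N_G$ is $e_H$.

(c) Choose facets $F_1,\dots,F_r\supseteq G$ whose normals form a basis of $\lin N_G/\lin N_H$. Any facet that contains $G$ but not $H$ may be taken as $F_1$. Integrating only over the subcone $N_H+\sum_i\R_{\ge0}u_{F_i}$ of $N_G$, we get $\omega_H/\omega_G\le C\,\ell_{F_1}\cdots\ell_{F_r}$ for some constant $C$. Both claims follow.
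\end{proof}

\subsection{Recursive residues}\label{ssec:recursive}

\begin{definition}
We define a set $\mathcal R(Q)$ of rational functions on $\aff Q$ by induction on the dimension. If $Q$ is a point, then $\mathcal R(Q):=\R$. Otherwise, $f\in\mathcal R(Q)$ if $L_Qf$ is a polynomial and $\Res_Ff\in\mathcal R(F)$ for every facet $F$.
\end{definition}

This is a module over the ring of polynomials on $\aff Q$. Given $f\in\mathcal R(Q)$ and a face $G$, we take successive residues along a maximal chain of faces from $Q$ down to $G$ and obtain $\Res_Gf\in\mathcal R(G)$. We set $\Res_Qf:=f$.

\begin{lemma}\label{lem:chain}
The function $\Res_Gf$ does not depend on the chain.
\end{lemma}

\begin{proof}
The faces between $G$ and $Q$ form the face lattice of a polytope, so any two maximal chains are connected by changing one face at a time. We may therefore assume that $\codim G=2$. Then $G$ lies in exactly two facets $F_1$ and $F_2$. Let $s$ be the sine of the angle between their normals. The restriction of $\ell_{F_2}$ to $\aff F_1$ has a gradient of length $s$, and so does the restriction of $\ell_{F_1}$ to $\aff F_2$. Hence both chains give $s^{-1}(\ell_{F_1}\ell_{F_2}f)|_{\aff G}$.
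\end{proof}

\begin{proposition}\label{prop:generators}
The module $\mathcal R(Q)$ is generated by the functions $\omega_G$, where $G$ runs over the faces of $Q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:omega}(a) and induction, $\omega_G\in\mathcal R(Q)$ and
\begin{equation}\label{eq:resomega}
 \Res_H\omega_G=\begin{cases}\omega_G^H&\text{if }G\subseteq H,\\0&\text{otherwise.}\end{cases}
\end{equation}
Suppose that $f\in\mathcal R(Q)$ has residue zero on all faces of dimension less than $k$. For $k=0$ this is no restriction. If $G$ is a $k$-face, then by Lemma~\ref{lem:chain} all residues of $\Res_Gf$ along facets of $G$ vanish. So $\Res_Gf$ is a polynomial on $\aff G$, and we extend it to a polynomial $a_G$ on $\aff Q$. By \eqref{eq:resomega}, the function
\[
 f-\sum_{\dim G=k}a_G\,\omega_G
\]
has residue zero on all faces of dimension at most $k$. After the steps $k=0,\dots,\dim Q$, we are left with zero.
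\end{proof}

\subsection{Vanishing orders}\label{ssec:orders}

For $f=q/L_Q$, we have $\ord_E(f)=\ord_E(q)-m_E$. So \eqref{eq:orders} is equivalent to
\begin{equation}\label{eq:poles}
 \ord_E(f)\ \ge\ -\codim E+\rho(E)\qquad\text{for all flats $E$ of $Q$.}
\end{equation}
The next proof adapts the two arguments that Br\"user and Weigert \cite{BrW} use for the adjoint, namely pulling triangulations and restriction to facets.

\begin{proposition}\label{prop:orders}
Suppose that $L_Qf$ is a polynomial. Then $f\in\mathcal R(Q)$ if and only if $f$ satisfies \eqref{eq:poles}.
\end{proposition}

\begin{proof}
For the ``only if'' part, it suffices by Proposition~\ref{prop:generators} to treat $f=\omega_G$. Let $E$ be a flat of codimension $c$. The factors in a term of \eqref{eq:triangulation} have linearly independent gradients. Hence at most $c$ of them vanish on $E$, and if $c$ of them do, then they cut out $E$. This settles the case where $E$ is facial. It also settles the case $G\not\subseteq E$, because all factors vanish on $G$.

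Now let $E$ be residual with $G\subseteq E$. The face $E\cap Q$ does not span $E$, so some facet $F_0$ contains $E\cap Q$ while $E\not\subseteq\aff F_0$. Triangulate $N_G$ by coning from $u_{F_0}$ over the facets of $N_G$ that do not contain $u_{F_0}$. Then each $\sigma$ consists of $F_0$ and of facets that contain a common face $H\not\subseteq F_0$. If $c$ factors of the corresponding term vanished on $E$, they would cut out $E$ and would all vanish on $H$. This would give $H\subseteq E\cap Q\subseteq F_0$, a contradiction. So every term has order at least $-c+1$.

We prove the ``if'' part by induction on $\dim Q$, the case of a point being trivial. Let $f=q/L_Q$ satisfy \eqref{eq:poles}, let $F$ be a facet, and let $E\subseteq\aff F$ be a flat of $Q$. Restricting $q$ to $\aff F$ does not lower its order along $E$, and the restriction of $L_Q/\ell_F$ has order exactly $m_E-1$. Therefore
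\begin{equation}\label{eq:restrict}
 \ord_E(\Res_Ff)\ \ge\ \ord_E(f)+1\ \ge\ -\codim_{\aff F}E+\rho(E).
\end{equation}
Each possible polar hyperplane $\aff F\cap\aff F'$ of $\Res_Ff$ is such a flat. By \eqref{eq:restrict}, the pole is at most simple, and it is absent unless this flat is spanned by a facet of $F$. So $L_F\Res_Ff$ is a polynomial. Every flat of $F$ is a flat of $Q$, and it is facial for $F$ exactly when it is facial for $Q$. Hence $\Res_Ff$ satisfies \eqref{eq:poles} for $F$, and it lies in $\mathcal R(F)$ by induction.
\end{proof}

\section{Denominators of Signed Coordinates}\label{sec:denominators}

We return to the polytope $P$ and write $L:=L_P$. In Section~\ref{ssec:weights}, we drop the sign condition from \eqref{eq:gbc} and state the main theorem. The two remaining implications in it are proved in Sections~\ref{ssec:restriction} and~\ref{ssec:construction}.

\subsection{Weight systems}\label{ssec:weights}

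\begin{definition}
A \emph{weight system} on $P$ is a tuple $\eta=(\eta_v)$ of rational functions, indexed by the vertices, such that each $\eta_v\prod_{F\ni v}\ell_F$ is a polynomial and
\begin{equation}\label{eq:balance}
 \sum_v\eta_v(x)\,(v-x)=0 .
\end{equation}
Its \emph{sum} is $f=\sum_v\eta_v$. If $f\neq0$, we call the quotients $L\eta_v/(Lf)$ \emph{signed coordinates} with denominator $Lf$.
\end{definition}

By \eqref{eq:balance}, every affine function $h$ satisfies
\begin{equation}\label{eq:precision}
 hf=\sum_vh(v)\,\eta_v .
\end{equation}

Rational barycentric coordinates $p_v/q$ give the weight system $\eta_v=p_v/L$, with sum $q/L$. Indeed, let $F$ be a facet with $v\notin F$. By \eqref{eq:gbc}, we have $\ell_F(v)\,|p_v|\le\ell_F\,|q|$ on $P^\circ$. So $p_v$ vanishes on $F$ and is divisible by $\ell_F$.

\begin{example}\label{ex:wachspress}
The tuple $(\omega_v)$ is a weight system: when we sum Lemma~\ref{lem:omega}(b) over all vertices, the two contributions of each edge cancel. It defines the Wachspress coordinates \cite{Warren96,JSWD}. We denote its sum by $\Omega$, and we scale the adjoint so that $\Omega=\adj_P/L$.
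\end{example}

\begin{theorem}\label{thm:main}
For a convex polytope $P$ and a non-zero polynomial $q$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $q$ is the denominator of signed coordinates on $P$;
\item[\rm(2)] $q/L\in\mathcal R(P)$;
\item[\rm(3)] $q$ lies in the ideal generated by the polynomials $L\omega_G$, where $G$ runs over the faces of $P$;
\item[\rm(4)] $\ord_E(q)\ge\ex(E)+\rho(E)$ for all flats $E$ of $P$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds.
\end{theorem}

We give the proof at the end of Section~\ref{ssec:construction}.

\subsection{Passing to a facet}\label{ssec:restriction}

If $P$ is not simple, the residues of the $\eta_v$ along a facet $F$ may fail to form a weight system on $F$. Another facet through $v$ can meet $F$ in a face of small dimension, and several facet hyperplanes can have the same trace on $\aff F$. We therefore run the induction in a larger class, where poles of any order along supporting hyperplanes are allowed.

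\begin{definition}
A tuple $(\eta_v)$ of rational functions satisfying \eqref{eq:balance} is a \emph{weak weight system} if each $\eta_v$ is a polynomial divided by a product of non-constant affine functions that vanish at $v$ and are non-negative on $P$. Factors may be repeated.
\end{definition}

\begin{proposition}\label{prop:weak}
The sum $f$ of a weak weight system lies in $\mathcal R(P)$.
\end{proposition}

\begin{proof}
We use induction on the dimension, starting from the trivial case of a point.

\emph{Step 1. The poles of $f$.} Let $Z$ be a hyperplane along which some $\eta_v$ has a pole. Then $Z\cap P$ is a face, and the functions $\eta_w$ with $w\notin Z$ have no pole along $Z$. If an affine function $h$ vanishes on $Z\cap P$, then \eqref{eq:precision} shows that $hf$ has no pole along $Z$.

If $Z\cap P$ is not a facet, we can choose $h$ so that it does not vanish identically on $Z$. Then $f$ has no pole along $Z$. If $Z\cap P$ is a facet $F$, we choose $h=\ell_F$ and find that the pole is at most simple. Hence $Lf$ is a polynomial.

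\emph{Step 2. The residues of $f$.} Fix a facet $F$. We use the coordinates $(y,t)$, where $y$ is the orthogonal projection to $\aff F$ and $t=\ell_F$. Expand each $\eta_v$ as a Laurent series in $t$ over the field $\R(y)$, and let $\eta_v^F$ be the coefficient of $t^{-1}$. It is zero for $v\notin F$. Comparing coefficients of $t^{-1}$ in the $y$-component of \eqref{eq:balance} and in $f=\sum_v\eta_v$, we get
\[
 \sum_{v\in F}\eta^F_v(y)\,(v-y)=0,\qquad\sum_{v\in F}\eta_v^F=\Res_Ff .
\]
The second identity uses that the pole of $f$ is at most simple.

Let $v\in F$. Each factor of the denominator of $\eta_v$ has the form $a(y)+bt$, where $a$ vanishes at $v$ and is non-negative on $F$. If $a=0$, the factor only shifts the powers of $t$. Otherwise $a$ is non-constant, and the coefficients in the expansion of $1/(a+bt)$ have powers of $a$ as denominators. Thus $(\eta^F_v)_{v\in F}$ is a weak weight system on $F$. By induction, $\Res_Ff\in\mathcal R(F)$.
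\end{proof}

\subsection{A weight system for each face}\label{ssec:construction}

We say that a weight system $\eta$ is \emph{bounded} if all ratios $\eta_v/\omega_v$ are bounded on $P^\circ$. The estimates in the next proposition are needed in Section~\ref{sec:positivity}.

\begin{proposition}\label{prop:construct}
For every face $H$ of $P$, there is a bounded weight system $\eta$ with sum $\omega_H$. Given a point $x_0$ in a proper face of $H$, we can choose $\eta$ so that all ratios $\eta_v/\omega_v$ tend to zero at $x_0$.
\end{proposition}

\begin{proof}
Choose a set $B$ of vertices of $H$ that is an affine basis of $\aff H$. Let $\lambda_b(x)$, for $b\in B$, be the barycentric coordinates of the orthogonal projection of $x$ to $\aff H$. For $g\in H$, we then have
\[
 \sum_{b}\lambda_b=1,\qquad x=\sum_b\lambda_b(x)\,b+\pi_H(x-g).
\]
For each face $K$ covering $H$, choose a vertex $w_K\in K\setminus H$. These vertices are distinct, and $\pi_H(w_K-g)=\delta_Ke_K$ with $\delta_K>0$. Put
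\[
 \eta_{w_K}:=\frac{\omega_K}{\delta_K},\qquad
 \eta_b:=\lambda_b\,\omega_H-\sum_K\lambda_b(w_K)\,\frac{\omega_K}{\delta_K}\quad(b\in B),
\]
and $\eta_v:=0$ for all other vertices. The sum of these functions is $\omega_H$. By Lemma~\ref{lem:omega}(b),
\[
 \sum_v\eta_v(x)\,v=\omega_H(x)\sum_b\lambda_b(x)\,b+\sum_K\omega_K(x)\,e_K=\omega_H(x)\,x ,
\]
which is \eqref{eq:balance}. Each $\eta_v$ is a polynomial combination of the functions of faces containing $v$. So it has the required poles, and $\eta_v/\omega_v$ is bounded by Lemma~\ref{lem:omega}(c).

Now let $x_0$ lie in a face $G\subsetneq H$. We choose $B$ so that it contains an affine basis of $\aff G$. For each $K$, the face $G$ is the intersection of the facets of $K$ that contain it. Hence $K$ has a facet $K'\neq H$ containing $G$, and we choose $w_K\in K'\setminus H$. We check the limits at $x_0$ with Lemma~\ref{lem:omega}(c).
\begin{itemize}
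\item We have $\omega_K/\omega_{w_K}\to0$, because some facet of $P$ contains $K'$ but not $K$.
\item For $b\in B$, we have $\omega_K/\omega_b\to0$, because some facet contains $H$ but not $K$.
\item For $b\in B\cap G$, we have $\omega_H/\omega_b\to0$, because some facet contains $G$ but not $H$.
\item For $b\in B\setminus G$, the ratio $\omega_H/\omega_b$ is bounded and $\lambda_b(x_0)=0$.
\end{itemize}
Thus $\eta_v/\omega_v\to0$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (2), (3) and (4) are equivalent by Propositions~\ref{prop:generators} and~\ref{prop:orders}. Every weight system is a weak weight system, so (1) implies (2) by Proposition~\ref{prop:weak}. Weight systems form a module over the polynomial ring, so (3) implies (1) by Proposition~\ref{prop:construct}. Finally, we saw in Section~\ref{ssec:weights} that every denominator for $P$ satisfies (1).
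\end{proof}

\section{Positivity}\label{sec:positivity}

The signed coordinates with a given denominator are in general far from unique. We use this freedom to make them positive, first near one point of $P$ and then everywhere.

\begin{theorem}\label{thm:positive}
Let $q$ be a polynomial such that $q/\adj_P\ge c$ on $P^\circ$ for some constant $c>0$. Then $q$ is the denominator of rational barycentric coordinates on $P$ if and only if it satisfies \eqref{eq:orders}.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:main}. Assume that it holds, and put $f:=q/L$, so that $f\ge c\,\Omega$ on $P^\circ$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:construct}, there is a bounded weight system $\eta^0$ with sum $f$.

\emph{Step 1. A local decomposition.} Fix $x_0\in P$, and let $G$ be the face that contains $x_0$ in its relative interior. Let $S$ be the module generated by the functions $\omega_H$ with $H\supsetneq G$. By Lemma~\ref{lem:omega}(c), there is a constant $\kappa>0$ such that
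\begin{equation}\label{eq:small}
 \Omega\ge\kappa\,\omega_G\ \text{ on }P^\circ,\qquad\text{and}\qquad s/\omega_G\to0\ \text{ at }x_0\ \text{ for all }s\in S .
\end{equation}
For the first claim, we use $\Omega\ge\omega_v$ for a vertex $v$ of $G$.

Consider the tangent cone $Q:=\{x:\ell_F(x)\ge0\text{ for all }F\supseteq G\}$ and the polynomial $u:=L/L_Q$, which is positive at $x_0$. The faces of $Q$ correspond to the faces $H\supseteq G$ of $P$, with the same affine hulls and the same functions $\omega_H$. Every flat of $Q$ is a flat of $P$, with the same value of $\rho$. Since $f$ and $\Omega$ satisfy \eqref{eq:poles} for $P$, the functions $uf$ and $u\Omega$ satisfy it for $Q$. By Propositions~\ref{prop:orders} and~\ref{prop:generators},
\[
 uf=a\,\omega_G+s_1,\qquad u\,\Omega=b\,\omega_G+s_2
\]
with polynomials $a,b$ and with $s_1,s_2\in S$. Dividing the second equation by $\omega_G$ and using \eqref{eq:small}, we find $b(x_0)>0$. We eliminate $\omega_G$ and divide by $b(x_0)u(x_0)$ to obtain
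\begin{equation}\label{eq:local}
 \varphi f=\psi\,\Omega+s,
\end{equation}
where $\varphi$ and $\psi$ are polynomials, $\varphi(x_0)=1$, and $s\in S$. By \eqref{eq:small}, the ratio $f/\Omega$ tends to $\psi(x_0)$ at $x_0$. Hence $\psi(x_0)\ge c$.

\emph{Step 2. Positivity near $x_0$.} By Proposition~\ref{prop:construct}, $s$ is the sum of a bounded weight system $\tau$ with $\tau_v/\omega_v\to0$ at $x_0$ for all $v$. By \eqref{eq:local},
\[
 \eta_v:=\psi\,\omega_v+\tau_v+(1-\varphi)\,\eta^0_v
\]
is a bounded weight system with sum $f$. All its ratios $\eta_v/\omega_v$ tend to $\psi(x_0)$ at $x_0$. So they exceed $c/2$ on $U\cap P^\circ$ for some open neighborhood $U$ of $x_0$.

\emph{Step 3. Gluing.} Cover $P$ by finitely many such neighborhoods $U_1,\dots,U_n$, with weight systems $\eta^1,\dots,\eta^n$. Let $M$ bound all $|\eta^i_v|/\omega_v$ on $P^\circ$. For a continuous partition of unity $(\chi_i)$ on $P$ subordinate to this cover, we have $\sum_i\chi_i\eta_v^i\ge\frac c2\,\omega_v$ on $P^\circ$.

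By the Weierstrass theorem, there are polynomials $h_i$ with $\sum_ih_i=1$ and $\sum_i|h_i-\chi_i|\le c/(4M)$ on $P$: approximate $\chi_1,\dots,\chi_{n-1}$ and let the identity define $h_n$. Then $\eta:=\sum_ih_i\eta^i$ is a weight system with sum $f$, and $\eta_v\ge\frac c4\,\omega_v>0$ on $P^\circ$. The polynomials $p_v:=L\eta_v$ satisfy \eqref{eq:gbc}.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $P$ be simple, and let $q$ be a polynomial without zeros on $P$. Then $q$ is a denominator for $P$ if and only if it satisfies \eqref{eq:orders}.
\end{corollary}

\begin{proof}
For simple $P$, we have $\adj_P=\sum_v\kappa_v\prod_{F\not\ni v}\ell_F$ with constants $\kappa_v>0$. In the relative interior of a face $G$, the terms with $v\in G$ are positive. So $\adj_P>0$ on $P$, and Theorem~\ref{thm:positive} applies to $q$ or to $-q$.
\end{proof}

\begin{example}
Consider the frustum $P=\{|x|\le z,\ |y|\le z,\ 1\le z\le2\}\subset\R^3$. Its residual flats are the lines $\{x=z=0\}$ and $\{y=z=0\}$, both of excess zero, and the origin, of excess one. The conditions \eqref{eq:orders} define the ideal
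\[
 \langle x,z\rangle\cap\langle y,z\rangle\cap\langle x,y,z\rangle^2=\langle z^2,\,xz,\,yz,\,xy\rangle .
\]
The polynomial $z$ is positive on $P$ and vanishes on every residual flat, yet it is not a denominator. The smallest degree of a denominator is two, and the adjoint is a multiple of $z^2$. By Corollary~\ref{cor:simple}, every quadric $z^2+\alpha xz+\beta yz+\gamma xy$ with $|\alpha|+|\beta|+|\gamma|<1$ is also a denominator.
\end{example}

\section{Degrees of Denominators}\label{sec:degrees}

The degree of a denominator can be smaller than $m-d-1$, as the cube shows. We now bound the loss in terms of parallel faces. Consider a chain of faces $P=G_d\supset G_{d-1}\supset\dots\supset G_1$ with $\dim G_i=i$. Count the indices $i\in\{2,\dots,d\}$ for which $G_i$ has a second facet parallel to $G_{i-1}$. Let $\nu(P)$ be the maximum of this count over all chains, so that $0\le\nu(P)\le d-1$.

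\begin{theorem}\label{thm:degree}
The denominator $q$ of any signed coordinates on $P$ satisfies
\[
 \deg q\ \ge\ m-d-1-\nu(P).
\]
If equality holds, then $q$ is a constant multiple of $\adj_P$.
\end{theorem}

\begin{proof}
The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg0=-\infty$. Let $G$ be a face, $F$ a facet of $G$, and $g\in\mathcal R(G)$. On $\aff F$, the factors of $L_G/\ell_F$ remain non-constant, except for the factor of a facet parallel to $F$. So $\deg\Res_Fg\le\deg g+2$ if $G$ has such a facet, and $\deg\Res_Fg\le\deg g+1$ otherwise.

By Theorem~\ref{thm:main}, $f:=q/L$ lies in $\mathcal R(P)$. For every face $G$ of dimension $k\ge1$, we obtain
\begin{equation}\label{eq:degree}
 \deg\Res_Gf\ \le\ \deg q-m+(d-k)+\nu(P).
\end{equation}
Assume that $\deg q\le m-d-1-\nu(P)$. Then the right-hand side is at most $-k-1$.

On an edge $[a,b]$ with arc length coordinate $t$, the residue of $f$ is therefore a constant multiple of $1/((t-a)(b-t))$. Its residues at $a$ and $b$ are equal. By Lemma~\ref{lem:chain} and the connectedness of the edge graph, $f$ has the same residue $c$ at all vertices.

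By \eqref{eq:resomega}, $\Omega$ has residue $1$ at each vertex and a residue of negative degree on every other face. Hence $f-c\,\Omega$ has residue zero at the vertices and residues of negative degree on all other faces. By induction on the dimension of the face, each of these residues is a polynomial, and so it is zero. For the face $P$, this says that $q=c\adj_P$.

Since $q\neq0$, we have $c\ne0$. So the residue of $f$ on an edge has degree exactly $-2$, and \eqref{eq:degree} gives $\deg q\ge m-d-1-\nu(P)$.
\end{proof}

\begin{corollary}
Let $q$ be a denominator for $P$.
\begin{enumerate}
\item[\rm(a)] If no face of dimension at least two has a pair of parallel facets, then $\deg q\ge m-d-1$. Equality holds exactly when $q$ is a constant multiple of $\adj_P$.
\item[\rm(b)] In general, $\deg q\ge m-2d$. Equality holds exactly when $P$ is a zonotope and $q$ is a constant multiple of $\adj_P$.
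\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $\nu(P)=0$, and $\deg\adj_P\le m-d-1$ by \cite{Warren96}. In (b) we use $\nu(P)\le d-1$, together with the theorem of Baumbach, Freyer, Weigert and Winter \cite{BFWW} that $\deg\adj_P=m-2d$ if and only if $P$ is a zonotope.
\end{proof}

\section{Outlook}

Two natural questions are not answered by the results above.

\paragraph{Extra zeros on the boundary.}
Theorem~\ref{thm:positive} does not cover a polynomial $q$ that satisfies \eqref{eq:orders} and is positive on $P^\circ$, but for which $q/\adj_P$ tends to zero at some boundary point. Such a $q$ is the denominator of signed coordinates. Can these always be chosen non-negative?

\paragraph{The smallest degree.}
By Theorem~\ref{thm:main}, the smallest degree of a denominator of signed coordinates on a given polytope can be computed by linear algebra. Theorem~\ref{thm:degree} determines it for zonotopes and for polytopes with $\nu(P)=0$. We do not know a formula for general $P$, nor whether the sign condition can raise this degree.

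\end{document}
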